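\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[T1]{fontenc}
\usepackage{hyperref}
\setlist[enumerate]{label=\alph*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Ad}{Ad}
\newcommand{\id}{\mathrm{id}}
\newcommand{\cb}{\mathrm{cb}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Cl}{\mathbb{C}}
\newcommand{\Rl}{\mathbb{R}}
\newcommand{\Nl}{\mathbb{N}}
\newcommand{\Zl}{\mathbb{Z}}
\newcommand{\PX}{\mathsf{X}}
\newcommand{\PZ}{\mathsf{Z}}
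\newcommand{\om}{\omega}
\newcommand{\Om}{\Omega}
\newcommand{\eps}{\varepsilon}

\title[Volume law in KMS states]{The volume law for disorder operators in KMS states and thermal instability of the Bacon--Shor code}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Disorder operators of quantum spin systems are shown to obey a volume law at every positive temperature: their expectation values decay exponentially in the number of sites on which they act. This holds in every KMS state of every bounded finite-range interaction on a graph of bounded degree, without assumptions on commutativity or clustering. The proof rests on a local form of the KMS condition whose errors multiply over distant regions.

As a consequence, the charge sectors of a finite on-site symmetry group are populated according to the Plancherel measure and are locally indistinguishable, with exponentially small errors at all temperatures.

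As an application in quantum information theory, the question of the thermal stability of the three-dimensional Bacon--Shor code is answered negatively. Under Davies dynamics on a cube of side $L$, its thermally encoded qubit is lost in time $O(L^{-2})$, whatever decoder is used.
\end{abstract}

\maketitle

\section{Introduction}

A symmetry of a quantum lattice system can be probed by two kinds of observables. Order parameters are local and carry charge. Disorder operators \cite{KC,Fr} are obtained by letting the symmetry act only in a finite region $S$, so that for an on-site symmetry they take the form $U_S=\bigotimes_{x\in S}u_x$. In a ground state, the expectation value of $U_S$ may decay with the perimeter of $S$, or not at all. In a KMS state $\om$ at positive temperature, one expects charged excitations to be present at positive density in every phase, and hence a \emph{volume law}
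\begin{equation}\label{eq:volumelaw}
 |\om(U_S)|\leq e^{-c|S|},\qquad c>0.
\end{equation}

When $S$ is all of a finite system, $\om(U_S)$ is the ratio $\Tr(U_Se^{-\beta H})/\Tr(e^{-\beta H})$ of a twisted and an untwisted partition function. Such ratios determine how the Gibbs state is distributed over charge sectors. Their vanishing underlies the equipartition formula proposed by Harlow and Ooguri in quantum field theory \cite{HO,Ma}, and their exponential decay is the starting point for the study of universal corrections in spin chains \cite{CC}. Negari, Lessa and Sahu \cite[Sect.~IX]{NLS} raised the closely related question whether the ensemble of fixed charge is locally indistinguishable from the Gibbs ensemble up to exponentially small errors, and proved this at sufficiently high temperature.

For classical interactions, \eqref{eq:volumelaw} is elementary: conditioned on all other spins, each spin takes each of its values with probability bounded from below. Commuting interactions admit a similar argument, based on the random removal of interaction terms used by Hastings \cite{Ha}. In general one has to move local operators past $e^{-\beta H}$, that is, to evolve them in imaginary time. This is under control at high temperature \cite{BR} and in one dimension \cite{Ar}, but in two dimensions the evolution can diverge at a finite imaginary time \cite{Bo}. At arbitrary temperature there are qualitative results, such as the absence of bounded graded KMS functionals for asymptotically abelian systems \cite{BL}, and the breaking of strong symmetries in thermal states (see \cite{Le,Wa}, and \cite{LYE} for a formulation of strong symmetry in infinite volume). They do not give an exponential rate. To our knowledge, \eqref{eq:volumelaw} has remained open for general interactions at low temperature in dimension two and higher.

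\medskip

In this article we prove the volume law for all bounded finite-range interactions and all positive temperatures. The main difficulty is the accumulation of errors. By smoothing in time, the KMS condition can be approximated by a relation between strictly local operators, a method that has recently been very effective at low temperature \cite{CR}. But if such a relation is used at $m$ places, its errors will a priori add up, whereas \eqref{eq:volumelaw} calls for a precision $e^{-cm}$.

Section~\ref{section:general} contains the general theory. After a decoupling estimate for the real time dynamics (Section~\ref{section:decoupling}), we show by complex interpolation that the errors made in distant regions \emph{multiply} (Proposition~\ref{prop:multiplicative}). This yields a quantum substitute for the classical conditioning argument (Theorem~\ref{thm:noise}): given $\eta>0$, there is $p>0$ such that
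\[
 \Big\|\om\circ\prod_{j=1}^m(\id-p\Phi_j)\Big\|\leq(1-p+\eta p)^m
\]
for all unital completely positive maps $\Phi_j$ acting on small and sufficiently separated sets. The required separation does not depend on $m$.

In Section~\ref{section:disorder} we deduce the volume law (Theorem~\ref{thm:volume}). It covers Pauli strings, on-site symmetries, finite-depth circuits and permutations of sites, none of which needs to commute with the Hamiltonian (Corollary~\ref{cor:examples}). We then answer the question of \cite{NLS} at all temperatures and for all finite groups (Theorem~\ref{thm:ensembles}).

\medskip

Section~\ref{section:BaconShor} is devoted to a problem in which the relevant observables are disorder operators of planes. On the basis of a mean field argument, Bacon \cite{Ba} conjectured that a certain two-body Hamiltonian on the cubic lattice is a self-correcting quantum memory. Pastawski, Kay, Schuch and Cirac \cite{PKSC} showed that the underlying code has no error threshold, and that a specially constructed non-Markovian environment defeats its majority vote decoder. This gives a negative answer for adversarial couplings. For a thermal bath in the weak coupling limit, the jump operators depend on the unknown spectrum of a non-commuting Hamiltonian, and the question of thermal stability is listed as open in \cite{CLBT,BLPSW,LKZJ}. We settle it in the framework of \cite{AHHH,CLBT}: at every positive temperature, the thermally encoded qubit has lifetime $O(L^{-2})$. We also show that read-out based on the syndrome fails after a time $O(L)$ for every initial state, including the ground states (Theorem~\ref{thm:BaconShor}).

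\section{KMS states and local noise}\label{section:general}

\subsection{General setup}\label{section:setup}

Let $\Gamma$ be a finite or countable graph with all degrees at most $D$. We write $d$ for the graph distance and $X^r$ for the set of sites at distance at most $r$ from $X\subset\Gamma$, so that $|X^r|\leq|X|(D+1)^r$. The observable algebra is the $C^*$-algebra $\A=\bigotimes_{x\in\Gamma}M_q(\Cl)$, with local subalgebras $\A(X)$, tracial state $\tau$, and $\|a\|_2:=\tau(a^*a)^{1/2}$. For finite $X$, the normalized partial trace $E_X:\A\to\A$ over $X$ is the average of $\Ad_u$ over the unitaries $u\in\A(X)$. In particular,
\begin{equation}\label{eq:average}
 \|a-E_X(a)\|\leq\sup\{\|[a,u]\|\,:\,u\in\A(X)\text{ unitary}\}.
\end{equation}

\begin{definition}\label{def:interaction}
An interaction of strength $J>0$ is a family of selfadjoint elements $h_X\in\A(X)$, indexed by the non-empty subsets $X\subset\Gamma$ of diameter at most one, such that $\sum_{X\ni x}\|h_X\|\leq J$ for all $x\in\Gamma$.
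\end{definition}

Bounded finite-range interactions on a lattice fit this definition once all sites within the interaction range are joined by edges. An interaction generates a strongly continuous dynamics $\alpha$ on $\A$. For finite $X,Y$ and $a\in\A(X)$, $b\in\A(Y)$, it satisfies
\begin{align}
 \|\alpha_t(a)-a\|&\leq 2J|X|\,|t|\,\|a\|,\label{eq:Lipschitz}\\
 \|[\alpha_t(a),b]\|&\leq 2|X|\,\|a\|\|b\|\,e^{\mu|t|}\,(2D+2)^{-d(X,Y)},\label{eq:LR}
\end{align}
where $\mu$ depends only on $D$ and $J$. The second inequality is the Lieb--Robinson bound \cite{LR,NS}, with a convenient choice of the spatial decay rate.

Throughout, $\om$ denotes an arbitrary $\alpha$-KMS state at inverse temperature $\beta\in(0,\infty)$. For finite $\Gamma$ this is the Gibbs state of $H=\sum_Xh_X$. In the remainder of Section~\ref{section:general} we absorb $\beta$ into the interaction, so that $\beta=1$.

As $\A$ is simple, we may identify it with its image in the GNS representation of $\om$. The GNS vector $\Om$ is cyclic and separating for $\A''$. Let $(J_\Om,\Delta)$ be its modular data and put
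\[
 a^\circ:=J_\Om\, a^*J_\Om,\qquad a\in\A.
\]
The map $a\mapsto a^\circ$ is a linear isometric ${}^*$-antihomomorphism into the commutant of $\A$. We use the KMS condition in the following form \cite[Sect.~5.3]{BR}: the function $z\mapsto\Delta^{-iz}a\Om$ is continuous and bounded by $\|a\|$ on the strip $0\leq\operatorname{Im}z\leq\frac12$, analytic in its interior, and has the boundary values
\begin{equation}\label{eq:KMS}
 \Delta^{-it}a\Om=\alpha_t(a)\Om,\qquad \Delta^{-i(t+i/2)}a\Om=\alpha_t(a)^\circ\,\Om,\qquad t\in\Rl.
\end{equation}

\begin{definition}
A family of $n$-cells consists of pairwise disjoint non-empty sets $X_1,\dots,X_m\subset\Gamma$ with at most $n$ elements each. It is called $\ell$-separated if $d(X_j,X_k)>\ell$ for $j\neq k$. A noise map on $X_j$ is a unital completely positive map on $\A(X_j)$, extended to $\A$ by the identity on the other sites.
\end{definition}

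Cells need not be connected. To see what we are aiming at, suppose that $\Gamma$ is finite and all $h_X$ are diagonal in a product basis, and take pairwise non-adjacent sites $x_1,\dots,x_m$. Given the remaining spins, the spins at these sites are independent, and each value has probability at least $p/q$, where $p=e^{-2J}$. Hence $\om\circ\prod_j(\id-pE_{\{x_j\}})$ is a positive functional, and its norm is $(1-p)^m$. For quantum interactions we will not prove positivity, but we will recover this value of the norm up to an arbitrarily small relative loss in the exponent.

\subsection{Decoupling of distant cells}\label{section:decoupling}

Let $r<R$ be positive integers and $X_1,\dots,X_m$ a $(2R+1)$-separated family of $n$-cells. We write
\[
 A_j:=X_j^r\subset B_j:=X_j^R.
\]
No interaction term meets two of the sets $B_j$. Let $V_j$ be the sum of the terms that meet $B_j$ without being contained in it, and let $\alpha^0$ be the dynamics obtained by deleting these terms for all $j$. It leaves each $\A(B_j)$ invariant, and is generated there by $\sum_{X\subset B_j}h_X$.

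Comparing $\alpha$ with such a cut dynamics is a standard use of the Lieb--Robinson bound, see for example \cite{Os}. We need a version that records how many of the inner sets $A_j$ are affected by the difference. Related estimates with tails that are exponential in a volume can be found in \cite{MYLZ}.

\begin{lemma}\label{lemma:decoupling}
Let $\eps>0$, and let $R$ be sufficiently large in terms of $n,r,\eps,D,J$. For each $|t|\leq1$ there is a unitary $W\in\A$ with $\alpha_t=\Ad_W\circ\,\alpha_t^0$, and a decomposition $W=\sum_{F\subset\{1,\dots,m\}}W_F$ in $\A$, such that
\begin{enumerate}
 \item $W_F$ commutes with $\A(A_j)$ for all $j\notin F$,
 \item $\sum_F\lambda^{|F|}\|W_F\|\leq e^{\lambda\eps m}$ for all $\lambda\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
The dynamics $\alpha$ is the perturbation of $\alpha^0$ by $V=\sum_jV_j$. Thus $\alpha_t=\Ad_{W_t}\circ\,\alpha^0_t$, where $W_0=1$ and $\dot W_t=iW_t\,\alpha^0_t(V)$ \cite[Prop.~5.4.1]{BR}. We split
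\[
 \alpha^0_t(V_j)=P_j(t)+Q_j(t),\qquad P_j(t):=E_{A_j}(\alpha^0_t(V_j)).
\]
For $k\neq j$, the element $V_j$ commutes with the $\alpha^0$-invariant algebra $\A(B_k)$. Hence $P_j(t)$ and $Q_j(t)$ commute with $\A(A_k)$ for $k\neq j$, and $P_j(t)$ also commutes with $\A(A_j)$.

The support of $V_j$ has distance at least $R-r$ from $A_j$, and $\|V_j\|\leq J|B_j|$. Applying \eqref{eq:average} and the bound \eqref{eq:LR} for $\alpha^0$, we obtain for $|t|\leq1$
\[
 \|Q_j(t)\|\leq 2n^2Je^{\mu}\,(D+1)^{r+R}\,(2D+2)^{r-R}.
\]
This is at most $\eps$ when $R$ is large.

Define unitaries $Z_t$ by $Z_0=1$ and $\dot Z_t=iZ_t\sum_jP_j(t)$. They commute with all $\A(A_j)$, and
\[
 \frac{d}{dt}\,W_tZ_t^*=i\,W_tZ_t^*\sum_j\tilde Q_j(t),\qquad \tilde Q_j(t):=Z_tQ_j(t)Z_t^*.
\]
Here $\tilde Q_j(t)$ still has norm at most $\eps$ and commutes with $\A(A_k)$ for $k\neq j$. The Dyson series writes $W_t$ as a sum, over all finite sequences $(j_1,\dots,j_N)$, of time-ordered integrals of $i^N\tilde Q_{j_1}(t_1)\cdots\tilde Q_{j_N}(t_N)Z_t$. Each of these has norm at most $\eps^N/N!$. Let $W_F$ be the sum of the terms with $\{j_1,\dots,j_N\}=F$. Then a) holds, and since $|F|\leq N$, the sum in b) is at most $\sum_N(\lambda\eps m)^N/N!$.
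\end{proof}

\subsection{A multiplicative form of the KMS condition}\label{section:multiplicative}

For an entire analytic element $u$ and $v=\alpha_{-i/2}(u)$, the KMS condition says that $u-v^\circ$ annihilates $\Om$. If $u$ and $v$ are required to be strictly local, this holds only up to an error $\eps$. We now show that a product of $m$ such operators, located in distant regions, annihilates $\Om$ up to $\eps^m$.

\begin{proposition}\label{prop:multiplicative}
Let $n\in\Nl$ and $s,\eps>0$, and put $C_s:=e^{1/(8s^2)}$. There exist $r\in\Nl$ and $\ell>2r$, depending only on $n,s,\eps,D,J$, with the following property. For every $\ell$-separated family of $n$-cells $X_1,\dots,X_m$ there are linear maps $u_j,v_j:\A(X_j)\to\A(X_j^r)$ such that for all contractions $a_j\in\A(X_j)$,
\begin{enumerate}
 \item $\|u_j(a_j)-a_j\|\leq2nJs$ and $\|v_j(a_j)\|\leq C_s$,
 \item for every $T\subset\{1,\dots,m\}$,
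 \[
  \Big\|\prod_{j\in T}\big(u_j(a_j)-v_j(a_j)^\circ\big)\,\Om\Big\|\leq\eps^{|T|}.
 \]
\end{enumerate}
\end{proposition}

The proof uses interpolation of analytic families \cite{St}. We compare each of $u_j$ and $v_j^\circ$ with an operator inserted at a complex time $z$. One of the two differences is small on the lower boundary of the strip and the other one on the upper boundary. Analytic weights then make their sum small on both.

\begin{proof}
Put $\kappa:=\max\{2,(8C_s/\eps)^2\}$. We use the notation of Section~\ref{section:decoupling}, with $r<R$ to be chosen and $\ell:=2R+1$. Let
\begin{equation}\label{eq:Gaussian}
 g(z):=\frac{e^{-z^2/(2s^2)}}{\sqrt{2\pi}\,s},\qquad y_j(z):=\int_\Rl g(t-z)\,\alpha^0_t(a_j)\,dt.
\end{equation}
The function $y_j$ is entire with values in $\A(B_j)$. It satisfies $\alpha^0_t(y_j(z))=y_j(z+t)$, and $\|y_j(z)\|\leq C_s$ for $|\operatorname{Im}z|\leq\frac12$. Omitting the argument $a_j$, we define
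\[
 u_j:=E_{B_j\setminus A_j}\big(y_j(0)\big),\qquad v_j:=E_{B_j\setminus A_j}\big(y_j(-\tfrac i2)\big).
\]
Then a) follows from \eqref{eq:Lipschitz} and $\int g(t)|t|\,dt\leq s$.

By \eqref{eq:average} and \eqref{eq:LR}, the norms of $y_j(0)-u_j$ and $y_j(-\frac i2)-v_j$ are at most $2nC_s(2D+2)^{-r}\int g(t)e^{\mu|t|}dt$, for every $R$. We first fix $r$ such that
\begin{equation}\label{eq:truncation}
 \|y_j(0)-u_j\|\leq C_s\kappa^{-2},\qquad\|y_j(-\tfrac i2)-v_j\|\leq C_s\kappa^{-2}.
\end{equation}
We then fix $R$ by applying Lemma~\ref{lemma:decoupling} with $(\log2)/(2\kappa^2)$ in place of $\eps$, so that
\begin{equation}\label{eq:Wsum}
 \Big(\sum_F\kappa^{2|F|}\|W_F\|\Big)^2\leq2^m.
\end{equation}
The maps $u_j,v_j$ do not depend on the cells other than $X_j$. After discarding the cells outside $T$, it therefore suffices to prove b) for $T=\{1,\dots,m\}$.

On the strip $0\leq\operatorname{Im}z\leq\frac12$, consider
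\[
 f(z):=\kappa^{1+4iz},\qquad \tilde f:=f^{-1}-f,\qquad c_j:=f\,u_j-f^{-1}v_j^\circ,
\]
where $f^{-1}=1/f$. We have $|f|=\kappa$ on the lower boundary, $|f|=\kappa^{-1}$ on the upper boundary, and $f(\frac i4)=1$. The vector-valued function
\[
 \Psi(z):=\sum_{I\subset\{1,\dots,m\}}\Big(\prod_{j\notin I}c_j(z)\Big)\,\Delta^{-iz}\Big(\prod_{j\in I}\tilde f(z)\,y_j(-z)\Big)\Om
\]
is continuous on the strip and analytic in its interior. Since $\tilde f(\frac i4)=0$,
\[
 \Psi(\tfrac i4)=\prod_{j=1}^m(u_j-v_j^\circ)\,\Om.
\]
Both $c_j(z)$ and $\tilde f(z)y_j(-z)$ have norm at most $2\kappa C_s$. On the whole strip we therefore have
\begin{equation}\label{eq:crude}
 \|\Psi(z)\|\leq(4\kappa C_s)^m.
\end{equation}

We next improve this bound for $z=t\in[-1,1]$. By \eqref{eq:KMS} and Lemma~\ref{lemma:decoupling},
\[
 \Psi(t)=\sum_{F,F'}\sum_I\Big(\prod_{j\notin I}c_j\Big)\,W_F\Big(\prod_{j\in I}\tilde f\,y_j(0)\Big)W_{F'}^*\,\Om.
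\]
Fix $F,F'$. For each $j\notin F\cup F'$, write $y_j(0)=u_j+(y_j(0)-u_j)$. Such an index then contributes one of the three factors $c_j$, $\tilde fu_j$ and $\tilde f(y_j(0)-u_j)$. The operator $u_j$ commutes with $W_F$ and with all factors belonging to other indices, so it can be moved to the left of $W_F$. The first two alternatives therefore combine to the single factor
\[
 c_j+\tilde fu_j=f^{-1}(u_j-v_j^\circ),
\]
which has norm at most $2C_s/\kappa$. By \eqref{eq:truncation}, the third alternative has norm at most $2C_s/\kappa$ as well. Each index in $F\cup F'$ contributes at most $4\kappa C_s$, as in \eqref{eq:crude}. Using \eqref{eq:Wsum}, we arrive at
\begin{equation}\label{eq:fine}
 \|\Psi(t)\|\leq\Big(\frac{4C_s}{\kappa}\Big)^m\sum_{F,F'}\kappa^{2|F\cup F'|}\,\|W_F\|\|W_{F'}\|\leq\Big(\frac{8C_s}{\kappa}\Big)^m.
\end{equation}

For $z=t+\frac i2$ with $|t|\leq1$, the second identity in \eqref{eq:KMS} gives
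\[
 \Psi(t+\tfrac i2)=\sum_{F,F'}\sum_I\Big(\prod_{j\notin I}c_j\Big)\,(W_{F'}^*)^\circ\Big(\prod_{j\in I}\tilde f\,y_j(-\tfrac i2)^\circ\Big)W_F^\circ\,\Om.
\]
This time we split off $v_j^\circ$ for $j\notin F\cup F'$ and move it to the left. The combined factor is $c_j+\tilde fv_j^\circ=f(u_j-v_j^\circ)$, and now $|f|=\kappa^{-1}$. So \eqref{eq:fine} also holds for $\Psi(t+\frac i2)$.

The function $\log\|\Psi\|$ is subharmonic and bounded from above. The harmonic measure of the strip at $\frac i4$ has density $1/\cosh(2\pi t)$ on each boundary line, so the two segments $|t|\leq1$ together have measure greater than $\frac34$. As $\kappa\geq2$, the bound \eqref{eq:fine} is smaller than \eqref{eq:crude}, and we conclude
\[
 \|\Psi(\tfrac i4)\|\leq\Big(\frac{8C_s}{\kappa}\Big)^{3m/4}(4\kappa C_s)^{m/4}\leq\Big(\frac{8C_s}{\sqrt\kappa}\Big)^m\leq\eps^m.\qedhere
\]
\end{proof}

\subsection{Subtraction of local noise}\label{section:noise}

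We can now prove the quantum version of the observation made at the end of Section~\ref{section:setup}.

\begin{theorem}\label{thm:noise}
Let $n\in\Nl$ and $\eta\in(0,1]$. There exist $p\in(0,1)$ and $\ell\in\Nl$, depending only on $n,\eta,q,D$ and $\beta J$, such that
\[
 \Big\|\om\circ\prod_{j=1}^m(\id-p\Phi_j)\Big\|\leq(1-p+\eta p)^m
\]
for every KMS state $\om$, every $\ell$-separated family of $n$-cells $X_1,\dots,X_m$, and all noise maps $\Phi_j$ on $X_j$.
\end{theorem}

Evaluation at the identity shows that the norm is at least $(1-p)^m$. For $\Phi_j=E_{X_j}$, the map $(1-p)^{-1}(\id-p\Phi_j)$ is the inverse of depolarizing noise of rate $p$. On a general state, inverting this noise in $m$ places can increase the norm by a factor that is exponential in $pm$, as is familiar from error mitigation \cite{TBG}. On a KMS state the exponent is smaller by a factor of order $\eta$.

\begin{proof}
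Let $\delta:=\eta/32$ and $N:=q^{2n}$. Define $s$, $p$ and $\eps>0$, in this order, by
\[
 2nJs\sqrt N=\delta,\qquad p=\frac1{2NC_s^2},\qquad \frac{N\eps^2}{\delta^2}=\frac{\eta p}2,
\]
and take $r,\ell,u_j,v_j$ from Proposition~\ref{prop:multiplicative}. Choose Kraus operators $a_{jk}\in\A(X_j)$, $1\leq k\leq N$, so that $\Phi_j(b)=\sum_ka_{jk}^*ba_{jk}$ and $\sum_ka_{jk}^*a_{jk}=1$. Let $\B_j$ be the full matrix algebra generated by $\A(A_j)$ and $\A(A_j)^\circ$, where $A_j=X_j^r$. It contains the operators
\[
 w_{jk}:=v_j(a_{jk})^\circ,\qquad d_{jk}:=u_j(a_{jk})-w_{jk},\qquad M_j:=\Big(1+\delta^{-2}\sum_kd_{jk}^*d_{jk}\Big)^{1/2}.
\]
We compare the two maps $\A(A_j)\to\B_j$ given by
\begin{align*}
 \Lambda_j(b)&:=M_j^{-1}\Big(b-p\sum_ka_{jk}^*\,b\,a_{jk}\Big)M_j^{-1},\\
 \Lambda^+_j(b)&:=M_j^{-1}\Big(b-p\sum_kw_{jk}^*\,b\,w_{jk}\Big)M_j^{-1}.
\end{align*}
The $w_{jk}$ commute with $b$, and $p\sum_kw_{jk}^*w_{jk}\leq\frac12$. Thus the bracket in $\Lambda_j^+(b)$ equals $wbw$ with $w=(1-p\sum_kw_{jk}^*w_{jk})^{1/2}$, and $\Lambda_j^+$ is completely positive.

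The column $(a_{jk}M_j^{-1})_k$ has norm at most one. The columns $(a_{jk}-u_j(a_{jk}))_k$ and $(d_{jk}M_j^{-1})_k$ have norm at most $\delta$, by the choice of $s$ and of $M_j$, respectively. Hence $(w_{jk}M_j^{-1})_k$ differs from $(a_{jk}M_j^{-1})_k$ by at most $2\delta$, and the completely bounded norm of the difference of our maps satisfies
\[
 \|\Lambda_j-\Lambda_j^+\|_\cb\leq p\cdot2\delta\,(2+2\delta)\leq8\delta p.
\]
Complete positivity gives $\|\Lambda_j^+\|_\cb=\|\Lambda_j^+(1)\|$, and $\Lambda_j(1)=(1-p)M_j^{-2}$. Therefore
\begin{equation}\label{eq:cb}
 \|\Lambda_j\|_\cb\leq\|\Lambda_j(1)\|+16\delta p\leq1-p+\tfrac12\eta p.
\end{equation}

Let $b\in\A(Z)$ be a contraction, where $Z$ is finite and contains all $A_j$. The full matrix algebras $\B_1,\dots,\B_m$ and $\A(Z\setminus\bigcup_jA_j)$ commute with each other and hence generate their tensor product. With $M:=M_1\cdots M_m$, we have
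\begin{equation}\label{eq:weighted}
 \om\Big(\prod_j(\id-p\Phi_j)(b)\Big)=\big\langle M\Om,(\Lambda_1\otimes\dots\otimes\Lambda_m\otimes\id)(b)\,M\Om\big\rangle,
\end{equation}
as one checks on elementary tensors. Finally, Proposition~\ref{prop:multiplicative}~b) yields
\[
 \|M\Om\|^2=\sum_T\delta^{-2|T|}\sum_{k:T\to\{1,\dots,N\}}\Big\|\prod_{j\in T}d_{jk(j)}\,\Om\Big\|^2\leq\big(1+\tfrac12\eta p\big)^m.
\]
Together with \eqref{eq:cb}, this bounds the modulus of \eqref{eq:weighted} by
\[
 \big(1-p+\tfrac12\eta p\big)^m\big(1+\tfrac12\eta p\big)^m\leq(1-p+\eta p)^m.
\]
The claim follows because local elements are norm dense in $\A$.
\end{proof}

\section{Disorder operators in KMS states}\label{section:disorder}

\subsection{The volume law}

We return to general $\beta$. Theorem~\ref{thm:noise} implies that an observable which is damped by noise in many places is already damped in every KMS state.

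\begin{theorem}\label{thm:volume}
Let $n\in\Nl$ and $\theta\in[0,1)$. There exists $c>0$, depending only on $n,\theta,q,D$ and $\beta J$, with the following property. Let $\Phi_1,\dots,\Phi_m$ be noise maps on a family of $n$-cells, and let $b\in\A$ be a contraction with
\begin{equation}\label{eq:damped}
 \Big\|\prod_{j\in T}\Phi_j\,(b)\Big\|\leq\theta^{|T|},\qquad\emptyset\neq T\subset\{1,\dots,m\}.
\end{equation}
Then $|\om(b)|\leq e^{-cm}$ for every KMS state $\om$ at inverse temperature $\beta$.
\end{theorem}

\begin{proof}
Take $p,\ell$ from Theorem~\ref{thm:noise} for $\eta=\frac12(1-\theta)$. Each cell lies within distance $\ell$ of at most $n(D+1)^\ell$ cells, itself included. A greedy choice therefore gives an $\ell$-separated subfamily with $m'\geq m/(n(D+1)^\ell)$ members. With all indices restricted to this subfamily, we have
\[
 \id=\sum_Tp^{|T|}\prod_{j\notin T}(\id-p\Phi_j)\prod_{j\in T}\Phi_j,
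\]
because the $\Phi_j$ commute. Theorem~\ref{thm:noise} and \eqref{eq:damped} now give
\[
 |\om(b)|\leq\sum_T(\theta p)^{|T|}(1-p+\eta p)^{m'-|T|}=(1-\eta p)^{m'}.
\]
So we may take $c=\eta p/(n(D+1)^\ell)$.
\end{proof}

We collect the most important instances. Part b) is the volume law \eqref{eq:volumelaw}.

\begin{corollary}\label{cor:examples}
Let $S\subset\Gamma$ be finite. The following bounds hold with constants $c>0$ that depend only on $q,D,\beta J$ and the parameters $\theta,n,\delta$ appearing in them.
\begin{enumerate}
 \item If $E_{\{x\}}(b)=0$ for all $x\in S$, then $|\om(b)|\leq e^{-c|S|}\|b\|$. In particular, the expectation value of a Pauli string is exponentially small in its weight.
 \item Let $U_S=\bigotimes_{x\in S}u_x$ with unitaries satisfying $|\tau(u_x)|\leq\theta<1$. Then $|\om(U_S\,a)|\leq e^{-c|S|}\|a\|$ for all $a\in\A(\Gamma\setminus S)$.
 \item Let $U\in\A$ be unitary and $X_1,\dots,X_m$ a family of $n$-cells. Suppose that there are unitaries $a_j\in\A(X_j)$ with $Ua_jU^*\in\A(X_j)$ and $\|Ua_jU^*-a_j\|_2\geq\delta>0$. Then $|\om(U)|\leq e^{-cm}$.
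\end{enumerate}
\end{corollary}

\begin{proof}
For a) and b), apply Theorem~\ref{thm:volume} to the maps $E_{\{x\}}$, $x\in S$.

c) Put $b_j:=Ua_jU^*$ and $w_j:=\frac12(1+a_j^*b_j)\in\A(X_j)$. Then
\[
 \|w_j\|_2^2=1-\tfrac14\|a_j-b_j\|_2^2\leq1-\tfrac14\delta^2.
\]
Since $U=b_jUa_j^*$, cyclicity of the partial trace gives $E_{X_j}(U)=E_{X_j}(w_jU)$. For $X=\bigcup_{j\in T}X_j$ and $w=\prod_{j\in T}w_j$, it follows that $E_X(U)=E_X(wU)$. By the Cauchy--Schwarz inequality for the conditional expectation $E_X$,
\[
 \|E_X(U)\|^2\leq\|E_X(ww^*)\|\,\|E_X(U^*U)\|=\prod_{j\in T}\|w_j\|_2^2.
\]
Thus \eqref{eq:damped} holds for $\Phi_j=E_{X_j}$ and $\theta=(1-\delta^2/4)^{1/2}$.
\end{proof}

The exponential form of these bounds is optimal. For independent qubits with $h_{\{x\}}=-J\sigma^3_x$ one has $\om(\prod_{x\in S}\sigma_x^3)=\tanh(\beta J)^{|S|}$, which also shows that $c$ has to tend to zero with the temperature.

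Part c) applies to finite-depth circuits, and hence to symmetries that are not on-site. It also applies to permutations $\pi$ of finitely many sites, with cells of the form $\{x,\pi(x)\}$. For example, let $U$ exchange the two copies of $S$ in a doubled system with the KMS state $\om\otimes\om$. This gives
\[
 \Tr(\rho_S^2)\leq e^{-c|S|}
\]
for the reduced density matrix $\rho_S$ of $\om$ on an arbitrary finite set $S$.

\subsection{Charge sectors}

Let now $\Gamma$ be finite, and let $u$ be a unitary representation of a finite group $G$ on $\Cl^q$ such that $u(g)$ is not a scalar for $g\neq e$. We assume that the operators $U(g)=\bigotimes_{x\in\Gamma}u(g)$ commute with $H$. For an irreducible character $\chi$ of degree $d_\chi$, the projection onto the corresponding sector and, if this projection is non-zero, the Gibbs state in this sector are
\[
 P_\chi=\frac{d_\chi}{|G|}\sum_{g\in G}\overline{\chi(g)}\,U(g),\qquad\om_\chi(a)=\frac{\om(P_\chi a)}{\om(P_\chi)}.
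\]

\begin{theorem}\label{thm:ensembles}
There exists $c>0$, depending only on $u$, $D$ and $\beta J$, such that for all $\chi$ and all $X\subset\Gamma$,
\[
 \Big|\om(P_\chi)-\frac{d_\chi^2}{|G|}\Big|\leq d_\chi^2\,e^{-c|\Gamma|},\qquad\big\|(\om_\chi-\om)|_{\A(X)}\big\|\leq2|G|\,e^{-c|\Gamma\setminus X|}.
\]
\end{theorem}

\begin{proof}
We have $\theta:=\max_{g\neq e}|\tau(u(g))|<1$. Let $a\in\A(X)$ be a contraction. Corollary~\ref{cor:examples}~b) with $S=\Gamma\setminus X$ gives $|\om(U(g)a)|\leq e^{-c|\Gamma\setminus X|}$ for $g\neq e$. As $|\chi|\leq d_\chi$, we obtain
\[
 \frac{|G|}{d_\chi^2}\,\om(P_\chi a)=\om(a)+r(a),\qquad|r(a)|\leq|G|\,e^{-c|\Gamma\setminus X|}.
\]
The choice $X=\emptyset$, $a=1$ is the first claim. The second one follows from the identity $\om_\chi(a)-\om(a)=r(a)-r(1)\,\om_\chi(a)$.
\end{proof}

Note that $X$ may be almost the whole system. To hide the charge up to an error $\eps$, it suffices to discard $O(\log(1/\eps))$ arbitrarily placed sites.

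\section{The three-dimensional Bacon--Shor code}\label{section:BaconShor}

\subsection{The model and its equilibrium state}

Let $L$ be odd, $\Gamma=\{1,\dots,L\}^3$ and $q=2$, with Pauli matrices $\sigma^1_x,\sigma^2_x,\sigma^3_x$. The code is defined by the $2L$ plane operators
\[
 \PX_k:=\prod_{x:\,x_1=k}\sigma^1_x,\qquad\PZ_k:=\prod_{x:\,x_3=k}\sigma^3_x,\qquad1\leq k\leq L.
\]
They commute with Bacon's Hamiltonian \cite{Ba}
\[
 H=-\lambda\sum_x\big(\sigma^1_x\sigma^1_{x+e_1}+\sigma^1_x\sigma^1_{x+e_2}+\sigma^3_x\sigma^3_{x+e_2}+\sigma^3_x\sigma^3_{x+e_3}\big),
\]
for free or periodic boundary conditions. We will not need this explicit form. In the following, $H$ may come from any interaction in the sense of Definition~\ref{def:interaction}, provided that it commutes with all plane operators. We write $\rho$ for the density matrix of its Gibbs state $\om$.

Let $\CC$ be the algebra generated by the plane operators. Each $\PX_k$ anticommutes with each $\PZ_l$, and therefore
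\begin{equation}\label{eq:C}
 \CC\cong M_2(\Cl)\otimes\Cl^{4^{L-1}}.
\end{equation}
The first factor is the logical qubit, generated by $\PX_1$ and $\PZ_1$. The second factor is generated by the stabilizers $\PX_k\PX_{k+1}$ and $\PZ_k\PZ_{k+1}$, whose joint eigenvalues form the \emph{syndrome}. A decoder that chooses a Pauli correction from the syndrome, such as Bacon's majority vote, defines error-corrected logical operators $\PX_{\rm ec},\PZ_{\rm ec}\in\CC$. They are obtained by multiplying $\PX_1,\PZ_1$ with $\pm1$-valued functions of the syndrome \cite{CLBT}.

The mechanism of self-correction in \cite{AHHH,CLBT} is that syndromes close to a decoding failure are suppressed in equilibrium. The volume law shows that no syndrome is suppressed here.

\begin{proposition}\label{prop:syndromes}
There exists $c>0$, depending only on $D$ and $\beta J$, such that
\[
 |\om(Y)-\tau(Y)|\leq4^Le^{-cL^2}\,\tau(Y)
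\]
for all positive $Y\in\CC$. In particular, the free energies of any two syndrome sectors differ by $O(4^Le^{-cL^2})$ as $L\to\infty$.
\end{proposition}

\begin{proof}
Up to phases, the products of plane operators are $4^L$ distinct selfadjoint Pauli strings $P$. They form a $\tau$-orthonormal basis of $\CC$, so the density of $\om|_\CC$ with respect to $\tau|_\CC$ is $\sum_P\om(P)P$. Every $P\neq1$ has weight at least $L^2$. By Corollary~\ref{cor:examples}~a), the density differs from $1$ by at most $4^Le^{-cL^2}$ in norm.
\end{proof}

\subsection{Relaxation of the encoded qubit}

We describe the heat bath by a Davies generator \cite{Da}. Let $V$ run through all single-site Pauli matrices, and decompose $\alpha_t(V)=\sum_\nu e^{-i\nu t}V(\nu)$ into Bohr frequencies. A density matrix $\varphi$ evolves into $\varphi_t:=e^{t\LL}\varphi$, where
\[
 \LL\varphi=-i[H,\varphi]+\sum_{V,\nu}\gamma(\nu)\Big(V(\nu)\varphi V(\nu)^*-\tfrac12\{V(\nu)^*V(\nu),\varphi\}\Big).
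\]
The rates are assumed to satisfy
\begin{equation}\label{eq:rates}
 \gamma(-\nu)=e^{-\beta\nu}\gamma(\nu),\qquad\gamma(\nu)\geq\gamma_0\,e^{-|\nu|/\nu_0}
\end{equation}
for some $\gamma_0,\nu_0>0$. This includes Glauber and Metropolis rates, and Ohmic baths with an exponential cutoff. From now on, $C$ denotes constants that depend only on $D,J,\beta,\gamma_0,\nu_0$, and $S(\,\cdot\,|\,\cdot\,)$ is the relative entropy.

\begin{theorem}\label{thm:BaconShor}
For every $\beta\in(0,\infty)$, every odd $L$ and all $t>0$, the following statements hold.
\begin{enumerate}
 \item If $\varphi=Y\rho$ with $Y\in\CC$ positive and $\om(Y)=1$, then
 \[
  \|\varphi_t-\rho\|_1\leq\frac{C\|Y\|}L\Big(1+\frac1{\sqrt t}\Big).
 \]
 \item For every initial state $\varphi$,
 \[
  \frac1t\int_0^t\sup_{Y\in\CC,\,\|Y\|\leq1}\big|\Tr(\varphi_{t'}Y)-\tau(Y)\big|\,dt'\leq\frac CL\Big(1+\sqrt{\frac{S(\varphi|\rho)}t}\;\Big).
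 \]
\end{enumerate}
\end{theorem}

Let us first spell out what this means for the memory. The thermal encoding of \cite{AHHH,CLBT} stores the qubit state with Bloch vector $(n_1,n_2,n_3)$ as
\[
 \varphi=\big(1+n_1\PX_{\rm ec}+n_2\,i\PX_{\rm ec}\PZ_{\rm ec}+n_3\PZ_{\rm ec}\big)\rho.
\]
Part a) applies with $\|Y\|\leq2$. For $L\to\infty$ and $tL^2\to\infty$, all encoded states become indistinguishable from $\rho$ on the full algebra $\A$, so that no recovery operation can retrieve the qubit. In part b), we always have $S(\varphi|\rho)\leq(2\beta J+\log2)L^3$. Hence for $t\gg L$, every decoder based on the syndrome returns an almost maximally mixed qubit at most times before $t$, even when the system starts in a ground state.

\medskip

For the proof we realize the GNS space of $\om$ as the space of matrices with the scalar product $\langle\xi,\zeta\rangle=\Tr(\xi^*\zeta)$. Then $\Om=\rho^{1/2}$, the algebra $\A$ acts by left multiplication, and $a^\circ\xi=\xi a$. We put
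\[
 \partial_{V,\nu}:=\sqrt{\gamma(\nu)}\,V(\nu)-\sqrt{\gamma(-\nu)}\,V(\nu)^\circ,\qquad\DD:=\frac12\sum_{V,\nu}\partial_{V,\nu}^*\partial_{V,\nu},
\]
and $\EE(\xi):=\langle\xi,\DD\xi\rangle$. The relation $V(\nu)\rho^{1/2}=e^{-\beta\nu/2}\rho^{1/2}V(\nu)$ shows that $\DD\Om=0$. Both $\LL$ and $\DD$ commute with $[H,\,\cdot\,]$. For matrices $\xi$ commuting with $H$, expanding $\DD$ and using \eqref{eq:rates} gives
\begin{equation}\label{eq:similar}
 \LL(\xi\rho^{1/2})=-(\DD\xi)\,\rho^{1/2}.
\end{equation}

We also need the standard bound on $\EE$ by the entropy production \cite{Sp}: if the density matrix $\varphi$ commutes with $H$, then
\begin{equation}\label{eq:entropy}
 \int_0^t\EE\big(\varphi_{t'}^{1/2}\big)\,dt'\leq\tfrac14S(\varphi|\rho).
\end{equation}
To verify it, we may assume by continuity that $\varphi$ dominates a positive multiple of $\rho$. At a given time, choose a common eigenbasis of $H$ and $\varphi_t$, with eigenvalues $E_a$ and $p_a$, and set $F_{ab}:=\gamma(E_b-E_a)\,p_b\sum_V|V_{ab}|^2$. Then
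\[
 -\frac d{dt}S(\varphi_t|\rho)=\frac12\sum_{a,b}(F_{ab}-F_{ba})\log\frac{F_{ab}}{F_{ba}}\geq2\sum_{a,b}\big(\sqrt{F_{ab}}-\sqrt{F_{ba}}\big)^2=4\,\EE\big(\varphi_t^{1/2}\big),
\]
where pairs with $F_{ab}=F_{ba}=0$ are omitted. Integration yields \eqref{eq:entropy}.

We number the plane operators by $j=1,\dots,2L$. For a site $x$ in the $j$-th plane, let $V_x$ be $\sigma^3_x$ if this is an $\PX$-plane and $\sigma^1_x$ if it is a $\PZ$-plane. Conjugation with $V_x$ changes the sign of the $j$-th plane operator and fixes all others. It thus defines an involutive automorphism $\vartheta_j$ of $\CC$ which does not depend on $x$. Let $\EE_j$ be the part of $\EE$ coming from these $L^2$ couplings $V_x$, so that $\sum_j\EE_j\leq\EE$. The next lemma provides an intertwiner for $\vartheta_j$ that is close to the identity on slowly relaxing vectors.

\begin{lemma}\label{lemma:intertwiner}
For each $j$ there is a selfadjoint operator $\Theta_j$ on the GNS space such that
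\begin{enumerate}
 \item $\Theta_jY=\vartheta_j(Y)\Theta_j$ for all $Y\in\CC$,
 \item $\|(1-\Theta_j)\xi\|\leq C\big(L^{-1}\EE_j(\xi)^{1/2}+L^{-2}\|\xi\|\big)$ for all matrices $\xi$ commuting with $H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $g$ be the Gaussian in \eqref{eq:Gaussian} with $s=1/(4J)$. For $x$ in the $j$-th plane, put
\[
 y_x:=\int g(t)\,\alpha_t(V_x)\,dt,\qquad z_x:=\int g\big(t+\tfrac{i\beta}2\big)\,\alpha_t(V_x)\,dt.
\]
In terms of Bohr frequencies,
\[
 d_x:=y_x-z_x^\circ=\sum_\nu\frac{e^{-s^2\nu^2/2}}{\sqrt{\gamma(\nu)}}\,\partial_{V_x,\nu}.
\]
The coefficients are bounded by \eqref{eq:rates}. If $\xi$ commutes with $H$, the vectors $\partial_{V_x,\nu}\xi$ are orthogonal for different $\nu$, and hence $\sum_x\|d_x\xi\|^2\leq C\EE_j(\xi)$. The positive operator $K:=L^{-2}\sum_xd_x^*d_x$ has norm at most $C$, so
\begin{equation}\label{eq:K}
 \|K\xi\|^2\leq C\langle\xi,K\xi\rangle\leq CL^{-2}\EE_j(\xi).
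\end{equation}

As $y_x$ is selfadjoint, we have $K=P-Q$ with
\[
 P:=L^{-2}\sum_x\big(y_x^2+(z_x^\circ)^*z_x^\circ\big),\qquad Q:=L^{-2}\sum_xy_x\big(z_x^\circ+(z_x^\circ)^*\big).
\]
By \eqref{eq:Lipschitz}, $y_x$ has distance at most $\frac12$ from the unitary $V_x$, which implies $P\geq\frac14$. By \eqref{eq:LR}, the commutator of the $x$-th summand of $P$ with the $x'$-th summand of $Q$ has norm at most $C(2D+2)^{-d(x,x')}$. The sum of these bounds over $x'$ is at most $2C$, and therefore $\|[P,Q]\|\leq CL^{-2}$.

We now define $\Theta_j:=\frac12(P^{-1}Q+QP^{-1})$. The elements of $\CC$ are $\alpha$-invariant, so that $y_xY=\vartheta_j(Y)y_x$ for $Y\in\CC$. Thus $PY=YP$ and $QY=\vartheta_j(Y)Q$, which proves a). Moreover,
\[
 1-\Theta_j=P^{-1}K-\tfrac12P^{-1}[P,Q]P^{-1},
\]
and b) follows from \eqref{eq:K}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:BaconShor}]
If $Z\in\CC$ satisfies $\vartheta_j(Z)=-Z$, then $Z$ anticommutes with $\Theta_j$, and for all vectors $\xi,\zeta$
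\begin{equation}\label{eq:odd}
 2\langle\xi,Z\zeta\rangle=\langle(1-\Theta_j)\xi,Z\zeta\rangle+\langle\xi,Z(1-\Theta_j)\zeta\rangle.
\end{equation}
For $\xi$ commuting with $H$, summing Lemma~\ref{lemma:intertwiner}~b) over the planes gives
\begin{equation}\label{eq:eps}
 \eps(\xi):=\Big(\sum_j\|(1-\Theta_j)\xi\|^2\Big)^{1/2}\leq\frac CL\big(\EE(\xi)^{1/2}+\|\xi\|\big).
\end{equation}
Given $Y\in\CC$, define $N_0:=Y$, $N_j:=\frac12(N_{j-1}+\vartheta_j(N_{j-1}))$ and $Y_j:=N_{j-1}-N_j$. In the basis of Pauli strings, $Y_j$ collects the terms of $Y$ whose first plane factor is the $j$-th one. Hence
\[
 Y-\tau(Y)=\sum_jY_j,\qquad\vartheta_j(Y_j)=-Y_j,\qquad\sum_j\|Y_j\|_2^2\leq\|Y\|^2,
\]
and $\|N_j\|,\|Y_j\|\leq\|Y\|$.

a) By \eqref{eq:similar}, $\varphi_t=\zeta\rho^{1/2}$ with $\zeta:=e^{-t\DD}Y\Om$. Since $\langle\Om,\zeta\rangle=1$, the multiple of $\Om$ closest to $\zeta$ is $\Om$ itself. Therefore
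\[
 \|\varphi_t-\rho\|_1\leq\|\zeta-\Om\|\leq\|\psi\|,\qquad\psi:=e^{-t\DD}(Y-\tau(Y))\Om.
\]
The matrix $\xi:=e^{-t\DD}\psi$ commutes with $H$. The spectral theorem gives $\|\xi\|\leq\|\psi\|$ and $\EE(\xi)\leq\|\psi\|^2/t$. Proposition~\ref{prop:syndromes} implies $\om\leq C\tau$ on $\CC$, uniformly in $L$, and hence $\sum_j\|Y_j\Om\|^2\leq C\|Y\|^2$. Furthermore, $\|(1-\Theta_j)\Om\|\leq CL^{-2}$. Using \eqref{eq:odd}, the Cauchy--Schwarz inequality and \eqref{eq:eps}, we find
\[
 \|\psi\|^2=\sum_j\langle\xi,Y_j\Om\rangle\leq C\|Y\|\Big(\eps(\xi)+\frac{\|\xi\|}L\Big)\leq\frac{C\|Y\|}L\Big(1+\frac1{\sqrt t}\Big)\|\psi\|.
\]

b) Averaging $\varphi$ over the Hamiltonian time evolution does not change $\Tr(\varphi_{t'}Y)$ for $Y\in\CC$ and does not increase $S(\varphi|\rho)$. We may thus assume that $\varphi$ commutes with $H$. Fix $t'$, and let $\xi:=\varphi_{t'}^{1/2}$ and $\eps:=\eps(\xi)$. By \eqref{eq:odd},
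\begin{equation}\label{eq:odd2}
 |\langle\xi,Z\xi\rangle|\leq\|(1-\Theta_j)\xi\|\,\|Z\xi\|
\end{equation}
for all selfadjoint $Z\in\CC$ with $\vartheta_j(Z)=-Z$.

Suppose first that $Y$ is a selfadjoint contraction in the span of mutually commuting basis strings. Then all $N_j$ and $Y_j$ are selfadjoint and commute, and
\[
 Y_j^2=N_{j-1}^2-N_j^2-2N_jY_j.
\]
We sum over $j$ and apply \eqref{eq:odd2} to $Z=N_jY_j$. For $A:=(\sum_j\|Y_j\xi\|^2)^{1/2}$ this gives $A^2\leq1+2\eps A$, and so $A\leq1+2\eps$. Applying \eqref{eq:odd2} to $Z=Y_j$, we conclude
\[
 |\Tr(\varphi_{t'}Y)-\tau(Y)|\leq\min\{2,\,\eps(1+2\eps)\}\leq3\eps.
\]
Expansion in the Pauli basis of the first factor of \eqref{eq:C} writes every selfadjoint contraction in $\CC$ as a sum of four contractions of the type just considered. The norm of a hermitian functional is attained on selfadjoint elements, so the supremum in b) is at most $12\eps$. It remains to average \eqref{eq:eps} over $t'\in[0,t]$ and to use the Cauchy--Schwarz inequality together with \eqref{eq:entropy}.
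\end{proof}

We close with a remark on the scope of Theorem~\ref{thm:BaconShor}. It concerns the logical qubit of the code: part a) allows for any read-out of a thermally encoded state, and part b) for any preparation followed by a read-out through the syndrome. In the second case we do not know whether the time scale $O(L)$ can be lowered. Schemes that use the remaining (gauge) qubits both for preparation and for read-out are not covered. They amount to a different code, and our assumptions leave the local interactions among these qubits arbitrary.

\end{document}
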